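\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ds}{\operatorname{dS}}
\newcommand{\ay}{\operatorname{aY}}
\newcommand{\harm}{\operatorname{Harm}}
\newcommand{\di}{\partial_\infty}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{M\"obius structures, spacetimes\\ and the time inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo established a duality between monotone M\"obius structures on the circle and certain 2-dimensional spacetimes. We construct such a duality over an arbitrary absolute. It covers the boundary at infinity of every boundary continuous hyperbolic space, preserves symmetry groups, and gives de Sitter space for the round sphere. All its spacetimes satisfy the time inequality. Buyalo's spacetimes are quotients of ours. We prove, with no regularity assumption, that such a quotient satisfies the time inequality only if it is de Sitter 2-space up to scale.
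\end{abstract}

\noindent{\small{\bf Keywords:} M\"obius structures, cross-ratio, hyperbolic spaces, de Sitter space, time inequality, rigidity}

\medskip
\noindent{\small{\bf Mathematics Subject Classification:} 51B10, 53C50}

\section{Introduction}

The light cone of Minkowski space separates the hyperbolic space $\operatorname{H}^{n+1}$ from de Sitter space $\ds^{n+1}$. Its rays form their common absolute $S^n$, and the canonical M\"obius structure of $S^n$ encodes both geometries. Buyalo \cite{Bu17} asked whether a spacetime with the same symmetries exists beyond the absolute of every Gromov hyperbolic space. His main result, \cite[Theorem~1.1]{Bu17}, is a bijection, compatible with automorphism groups, between {\em monotone} M\"obius structures on $S^1$ and axiomatically described spacetimes whose events are pairs of points of $S^1$.

That theorem has two limitations. The absolute must be a circle with a monotone structure, which excludes even some $\operatorname{CAT}(0)$ surfaces. Moreover, the {\em time inequality}, that is, the reverse triangle inequality expected of any spacetime, is obtained only under an extra hypothesis, Increment Axiom~(I).

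We remove both limitations. Let $\cM(X)$ be the class of {\em tame} M\"obius structures on a set $X$. Tameness is a very weak triangle inequality, see sect.~\ref{sect:moeb}. It holds for monotone structures, for ptolemaic ones, and on the boundary at infinity of every boundary continuous hyperbolic space, proper or not. Let $\cT(X)$ be the class of {\em timed causal spaces over} $X$, defined by the axioms of sect.~\ref{sect:timed}. The time inequality is one of these axioms.

\begin{thm}\label{thm:main}
For every set $X$ with at least five points there are natural mutually inverse maps $\wh T:\cM(X)\to\cT(X)$ and $\wh M:\cT(X)\to\cM(X)$. The automorphism groups of $M$ and $\wh T(M)$ are canonically isomorphic. If $M$ is the canonical structure on $S^n$, then $\wh T(M)=\ds^{n+1}$.
\end{thm}

This answers Buyalo's question for all boundary continuous hyperbolic spaces with at least five points at infinity, in particular for the proper hyperbolic $\operatorname{CAT}(0)$ ones \cite[Theorem~8.1]{Bu17}. Some hypothesis of this kind is needed, see Proposition~\ref{pro:example}.

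For a monotone structure $M$ on the circle, Buyalo's spacetime is obtained from $\wh T(M)$ by gluing the timelike lines together, see sect.~\ref{subsect:quotient}. Our second result, whose proof takes up most of the paper, says that the gluing destroys the time inequality in every nonclassical case.

\begin{thm}\label{thm:rigid}
For a monotone M\"obius structure $M$ on $X=S^1$ the following are equivalent:
\begin{itemize}
\item[(a)] the spacetime associated with $M$ in \cite{Bu17} satisfies the time inequality;
\item[(b)] $M$ satisfies Increment Axiom~(I);
\item[(c)] for some homeomorphism $X\to\R\cup\{\infty\}$ and some $\alpha>0$, the structure $M$ is generated by the semi-metric $|x-y|^\alpha$.
\end{itemize}
\end{thm}

Thus the time inequality cannot be added to \cite[Theorem~1.1]{Bu17} without changing the spacetimes. It also follows that the results of \cite{Bu18}, \cite{Bu19} which assume Axiom~(I) concern only the structures in (c); see Remark~\ref{rem:fine}.

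The time we use is Busemann's timelike Hilbert metric \cite{Bus}, applied to a cone of functions on $X$. Papadopoulos and Yamada \cite{PY} developed this geometry and identified de Sitter space as a special case. Our timelike lines are an exterior counterpart of Mineyev's symmetric join \cite{Mi}. On the hyperbolic side of the absolute, a general duality is due to Biswas \cite{Bi}. In sect.~\ref{sect:rigid} we use the familiar passage from a positive cross-ratio to a geodesic current (see \cite{Bo}, \cite{MZ}), and the averaging method from the regularity theory of functional equations (see \cite{Ja}).

\section{M\"obius structures}\label{sect:moeb}

A {\em semi-metric} on $X$ is a symmetric function of two points which vanishes exactly on the diagonal and is positive elsewhere; one point is allowed to be infinitely remote. A {\em M\"obius structure} $M$ is a class of semi-metrics with the same cross-ratios. It contains a finite semi-metric (replace infinite distances by $1$), and any two finite ones differ by a factor $\phi(x)\phi(y)$. We write $|xy|$ for a finite semi-metric from $M$, and put
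$$X_z=X\setminus\{z\},\qquad |xy|_z=\frac{|xy|}{|xz|\,|yz|}.$$

We call $M$ {\em tame} if for all $z\in X$, $x,y\in X_z$ and $\la>1$ there is $C$ with
\begin{equation}\label{eq:tame}
|yw|_z\le\la|xw|_z+C\qquad\text{for all } w\in X_z.
\end{equation}
Squaring the distances in (\ref{eq:tame}) gives an equivalent condition. Ptolemaic structures are tame, since for them $|\cdot\cdot|_z$ is a metric.

A structure on $X=S^1$ is {\em monotone} \cite{Bu17} if it satisfies
\begin{itemize}
\item[(T)] the open balls of its semi-metrics $|\cdot\cdot|_z$ generate the topology of $S^1$;
\item[(M)] $|xy||zu|>\max\{|xz||yu|,|xu||yz|\}$ whenever the pairs $(x,y)$ and $(z,u)$ separate each other.
\end{itemize}
In this case all functions $X\to[0,\infty]$, $w\mapsto|xw|_z$, are continuous \cite[Lemma~4.1]{Bu17}. Applying this with $z=\om$ and $z=o$, we see that
\begin{equation}\label{eq:gauge}
\frac{|xy|_\om}{(1+|ox|_\om)(1+|oy|_\om)}
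\end{equation}
extends to a finite, separately continuous semi-metric from $M$.

A hyperbolic space $Y$ is {\em boundary continuous} if $(x_n|y_n)_o$ has a limit $(x|y)_o$ whenever $x_n\to x\in\di Y$ and $y_n\to y\in\di Y$. Then $e^{-(x|y)_o}$ generates the {\em induced} M\"obius structure on $\di Y$.

\begin{lem}\label{lem:tame}
Monotone structures and induced structures are tame.
\end{lem}

\begin{proof}
In both cases there is a semi-metric for which every function $w\mapsto|xw|$ is bounded, and $|xw|\to|xz|$ as $|zw|\to0$. For (\ref{eq:gauge}) this follows from compactness. For $e^{-(x|y)_o}\le 1$ it follows from boundary continuity, by approximating boundary points with points of $Y$. Hence $|yw|_z/|xw|_z\to1$ as $|zw|\to0$, while $|yw|_z$ is bounded on every set $\{|zw|\ge\ep\}$.
\end{proof}

\section{Timed causal spaces}\label{sect:timed}

\subsection{Axioms for timelike lines and time}

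Let $X$ have at least five points. Consider a triple $T=(\cE,\cH,\tau)$. Here $\cE$ is a set of {\em events}, $\cH$ is a family of {\em timelike lines} $h_{xy}\subset\cE$ indexed by the ordered pairs of distinct points of $X$, and $\tau:\cE^2\to\{-\infty\}\cup[0,\infty)$ is the {\em time}. We write $a\le b$ if $\tau(a,b)\ge0$.

\begin{itemize}
\item[(t1)] Time inequality: $\le$ is a partial order, and $\tau(a,b)+\tau(b,c)\le\tau(a,c)$ for $a\le b\le c$.
\item[(t2)] The lines cover $\cE$. Each has a bijective parametrization $\gamma$ by $\R$ with $\tau(\gamma(s),\gamma(s'))=s'-s$ for $s\le s'$.
\item[(t3)] The {\em past} $\{a: a\le b\text{ for some }b\in h_{xy}\}$ of $h_{xy}$ depends only on $y$; we denote it by $\Pi_y$. For $z\ne x,y$, the set $\Pi_z\cap h_{xy}$ is an open ray $\gamma((-\infty,s))$, $s\in\R$.
\end{itemize}
The end $z_{xy}=\gamma(s)$ of this ray is the event at which $h_{xy}$ crosses the horizon of $z$. For distinct $x,y,z,u$, let $[x,y;z,u]$ be the signed time from $z_{xy}$ to $u_{xy}$. The next axiom is a signed form of Axiom~(t5) of \cite{Bu17}.
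\begin{itemize}
\item[(t4)] Reciprocity: $[x,y;z,u]=[z,u;x,y]$.
\end{itemize}

\begin{lem}\label{lem:recover}
If $T$ satisfies (t1)--(t4), there is a unique M\"obius structure $\wh M(T)$ on $X$ with
$$[x,y;z,u]=\ln\frac{|xu|\,|yz|}{|xz|\,|yu|}.$$
\end{lem}

\begin{proof}
The bracket is antisymmetric and additive in its second pair, hence by (t4) also in its first pair. Fix $\om\in X$, and let $\theta_x(z)$ be the parameter of $z_{x\om}$ on $h_{x\om}$. For distinct $x,y,z,u\in X_\om$ we get
$$[x,y;z,u]=\theta_x(u)-\theta_x(z)-\theta_y(u)+\theta_y(z).$$
Put $A(x,z)=\theta_x(z)-\theta_z(x)$. Then (t4) reads $A(x,u)-A(x,z)=A(y,u)-A(y,z)$. So the alternating function $A(x,u)+A(u,z)+A(z,x)$ does not change when one argument is replaced by a fourth point. Three such replacements transpose two arguments, so this function vanishes, and $A(x,z)=f(z)-f(x)$ for some $f$.

Therefore $\exp(\theta_x(z)+f(x))$ is symmetric in $x,z$. It defines a semi-metric with infinitely remote point $\om$. The required formula holds when $y=\om$ or when $\om$ does not occur, and the symmetries of the bracket give the other cases. Uniqueness is clear.
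\end{proof}

\subsection{The variational principle}

Axioms (t1)--(t4) determine the M\"obius structure. The last axiom is a normalization, which fixes the time between events on different lines. Parametrize $h_{xy}$ so that every $z_{xy}$ has parameter $\ln(|xz|/|yz|)$. To the event $a\in h_{xy}$ with parameter $s$ assign the function
\begin{equation}\label{eq:ell}
\ell_a(z)=e^s|yz|^2-e^{-s}|xz|^2,\qquad z\in X.
\end{equation}
For $z\ne x,y$ this equals $2|xz||yz|\sinh\sigma$, where $\sigma$ is the signed time from $z_{xy}$ to $a$.
\begin{itemize}
\item[(t5)] For any events $a,b$, and any choice of lines through them, $a\le b$ if and only if $\ell_b\ge\la\ell_a$ for some $\la>0$. In that case
$$\tau(a,b)=\inf\left\{\frac12\ln\frac{\ell_b(z)\,\ell_a(u)}{\ell_a(z)\,\ell_b(u)}:\ \ell_a(z)>0>\ell_b(u)\right\}.$$
\end{itemize}
A change of the semi-metric multiplies each $\ell_a$ by $\phi^2$ and by a positive constant, so it does not affect (t5).

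A {\em timed causal space over $X$} is a triple satisfying (t1)--(t5). The class $\cT(X)$ consists of these spaces, taken up to bijections that preserve $\tau$ and each $h_{xy}$. An {\em automorphism} of $T$ is a bijection of $\cE$ which preserves $\tau$ and permutes the lines.

\section{M\"obius structures and timed causal spaces}

\subsection{The spacetime of a M\"obius structure}

Let $M$ be any M\"obius structure on $X$. Let $\cE$ be the set of all functions (\ref{eq:ell}) up to positive constant factors. Let $h_{xy}$ consist of those with given $x,y$. Each such function is positive at $x$ and negative at $y$. Hence
$$\Lambda(a,b)=\{\la>0:\ \ell_b\ge\la\ell_a\}$$
is either empty or the segment $[\la_-,\la_+]\subset(0,\infty)$ with
$$\la_+=\inf_{\ell_a>0}\ell_b/\ell_a,\qquad \la_-=\sup_{\ell_b<0}\ell_b/\ell_a.$$
Put $\tau(a,b)=-\infty$ in the first case and $\tau(a,b)=\frac12\ln(\la_+/\la_-)$ in the second. Multiplication by $\phi^2$ identifies the triples obtained from different semi-metrics. We denote the result by $\wh T(M)$.

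\begin{lem}\label{lem:t12}
$\wh T(M)$ satisfies (t1) and (t2).
\end{lem}

\begin{proof}
The inclusion $\Lambda(a,b)\cdot\Lambda(b,c)\subset\Lambda(a,c)$ gives transitivity and the time inequality. As $\ell_a$ changes sign, $\Lambda(a,a)=\{1\}$. So if $\ell_b\ge\la\ell_a$ and $\ell_a\ge\la'\ell_b$, then $\la\la'=1$ and $a=b$.

For events $a,b\in h_{xy}$ with parameters $s,s'$ we have
$$\ell_b(z)-\la\ell_a(z)=(e^{s'}-\la e^s)|yz|^2+(\la e^{-s}-e^{-s'})|xz|^2.$$
Evaluating at $z=x$ and $z=y$, we see that this function is nonnegative exactly when $e^{s-s'}\le\la\le e^{s'-s}$. This gives (t2).
\end{proof}

\begin{lem}\label{lem:past}
$M$ is tame if and only if the past of every line $h_{vz}$ in $\wh T(M)$ equals $\{a:\ell_a(z)<0\}$.
\end{lem}

\begin{proof}
If $a\le b\in h_{vz}$, then $\la\ell_a(z)\le\ell_b(z)<0$. So one inclusion always holds.

Let $a\in h_{xy}$ and $\ell_a(z)<0$. Then $z\neq x$, and for $w\in X_z$ we have
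$$\frac{\ell_a(w)}{|zw|^2}=\begin{cases}
\beta|yw|_z^2-\beta'|xw|_z^2\ \text{ with } 0<\beta<\beta', & z\ne y,\\
\beta-\beta'|xw|_z^2\ \text{ with } \beta,\beta'>0, & z=y.\end{cases}$$
If $M$ is tame, this is at most $C-\ep|xw|_z^2$, and hence at most $C'-\ep'|vw|_z^2$, with positive constants. Thus $\ell_a(w)\le C'|zw|^2-\ep''|vw|^2$ on $X_z$. After decreasing $\ep''>0$ this holds at $w=z$ too. So $a$ precedes an event of $h_{vz}$.

Conversely, if $a$ precedes an event of $h_{vz}$, then $\ell_a(w)/|zw|^2$ is bounded above. For $z\ne x,y$, the ratio $\beta'/\beta$ takes every value greater than $1$ as $a$ varies on $h_{xy}$. This gives (\ref{eq:tame}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be tame. By Lemmas~\ref{lem:t12} and \ref{lem:past}, $\wh T(M)$ satisfies (t1)--(t3), and $z_{xy}$ has parameter $\ln(|xz|/|yz|)$. Hence (t4) holds and $\wh M(\wh T(M))=M$. Axiom (t5) holds by construction.

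Let $T\in\cT(X)$ and $M=\wh M(T)$. Applying (t5) with $a=b$, we see that $\ell_a$ is independent of the line through $a$, up to a positive factor. By (t5) and (t1), the map $a\mapsto\ell_a$ is a bijection onto the events of $\wh T(M)$ which preserves the time and each line. Axiom (t3) and our choice of parameters give $\Pi_z=\{a:\ell_a(z)<0\}$. So $M$ is tame by Lemma~\ref{lem:past}, and $\wh T(\wh M(T))=T$.

If $g$ is an automorphism of $M$, then $|g(x)g(y)|=\phi(x)\phi(y)|xy|$ for some $\phi$. The map $\ell\mapsto(\phi^2\ell)\circ g^{-1}$ induces an automorphism of $\wh T(M)$ taking $h_{xy}$ to $h_{g(x)g(y)}$.

Conversely, let $G$ be an automorphism of $\wh T(M)$. The past of $h_{xy}$ is $\{a:\ell_a(y)<0\}$. The map $\ell\mapsto-\ell$ reverses time, so the future of $h_{xy}$ is $\{a:\ell_a(x)>0\}$. These sets determine $y$ and $x$. Hence $G(h_{xy})=h_{g'(x)g(y)}$ for some bijections $g,g'$ of $X$. Since $h_{xy}$ exists exactly when $x\ne y$, we have $g'=g$. Now $G(z_{xy})=g(z)_{g(x)g(y)}$, so $g$ preserves cross-ratios. If $g$ is the identity, then $G$ fixes an event on each line, and hence every event. So $G\mapsto g$ is an isomorphism of the two groups.

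Finally, let $X=S^n\subset\R^{n+1}$ with the chordal metric. Put $\wh z=(z,1)\in\R^{n+1,1}$, so that $|xz|^2=-2\langle\wh x,\wh z\rangle$. Up to positive factors, the functions (\ref{eq:ell}) are exactly the functions $\ell_v(z)=-\langle v,\wh z\rangle$ with $\langle v,v\rangle=1$. The inequality $\ell_w\ge\la\ell_v$ means that $w-\la v$ lies in the closed future cone. This holds for some $\la$ exactly when $w$ is in the causal future of $v$ in $\ds^{n+1}$. Then $\la_\pm$ are the roots of $\la^2-2\la\langle v,w\rangle+1$, so $\cosh\tau(v,w)=\langle v,w\rangle$. This is the de Sitter time.
\end{proof}

\begin{rem}
We do not claim that $\wh T(M)$ is a manifold, or that any two events with $\tau>0$ lie on one of the lines $h_{xy}$. Missing geodesics can be supplied by admitting all sign-changing linear combinations of the functions $z\mapsto|xz|^2$, with the same definition of $\tau$. Indeed, if $\la_-<\la_+$, then $p=\ell_b-\la_-\ell_a$ and $q=\ell_b-\la_+\ell_a$ are nonnegative, and neither dominates a positive multiple of the other. As in Lemma~\ref{lem:t12}, $e^sp-e^{-s}q$ is then a complete timelike geodesic through $a$ and $b$.
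\end{rem}

\subsection{Hyperbolic spaces which are not boundary continuous}

For an induced structure, $z_{xy}$ runs to the respective end of $h_{xy}$ as $z$ tends to $x$ or $y$. For a general hyperbolic space, symmetry can make this impossible.

\begin{pro}\label{pro:example}
There are a geodesic hyperbolic space $Y$ and two nonisolated points $x,y\in\di Y$ with the following property. Suppose the isometry group of $Y$ acts on a triple over $\di Y$ satisfying (t1)--(t3), preserving $\tau$ and permuting the lines according to its action on $\di Y$. Then $z_{xy}$ does not depend on $z$.
\end{pro}

\begin{proof}
Take the graph with vertex set $\R$, in which $s,s'$ are joined if $0<|s-s'|\le1$, and attach a ray at every vertex. The resulting space $Y$ is quasi-isometric to an $\R$-tree. We have $\di Y=\R\cup\{x,y\}$, where $x=-\infty$ and $y=+\infty$ are limits of points of $\R$.

The universal cover $G$ of $\operatorname{PSL}_2(\R)$ acts transitively on $\R$ by increasing maps that commute with $s\mapsto s+1$. So it acts isometrically on $Y$, fixing $x$ and $y$. It acts on $h_{xy}$ by translations, and hence trivially, because $G$ is perfect. Thus $g(z)_{xy}=z_{xy}$ for all $g\in G$.
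\end{proof}

This space is not proper. We do not know whether properness could replace boundary continuity.

\subsection{Monotone structures on the circle}\label{subsect:quotient}

Let $M$ be monotone. The events of Buyalo's spacetime form the set $\ay$ of unordered pairs of distinct points of $S^1$. The line $h_{(x,y)}\subset\ay$ consists of the pairs $(z,u)$ {\em harmonic} to $(x,y)$, which means $|xz||yu|=|xu||yz|$. Such pairs separate $(x,y)$. Each $z\ne x,y$ belongs to exactly one of them, denoted $(z,\rho_{xy}z)$. Two disjoint nonseparating pairs $(z,u)$, $(z',u')$ lie on a unique line $h_{(x,y)}$, and the time between them is
$$t=\left|\ln\frac{|xz'|\,|yz|}{|xz|\,|yz'|}\right|,$$
see \cite[Lemmas~5.5, 5.6, 5.10, Corollary~5.9]{Bu17}. We call $(x,y)$ their {\em common perpendicular}.

The zero set of the function (\ref{eq:ell}) is a pair harmonic to $(x,y)$. So $a\mapsto\ell_a^{-1}(0)$ maps $\cE$ onto $\ay$, and maps each $h_{xy}$ bijectively onto $h_{(x,y)}$, preserving the time along the line. This is the gluing mentioned in the introduction.

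\section{The time inequality on the circle}\label{sect:rigid}

We now prove Theorem~\ref{thm:rigid}. The canonical structure satisfies (I) by \cite[Proposition~7.10]{Bu17}, and (I) is unaffected by powers and homeomorphisms. Axiom~(I) implies the time inequality by \cite[Corollary~7.12]{Bu17}. Thus (c)$\Rightarrow$(b)$\Rightarrow$(a), and it remains to prove (a)$\Rightarrow$(c). From (a) we use only that
\begin{equation}\label{eq:ti}
t(b,a)+t(a,c)\le t(b,c)
\end{equation}
whenever the pairs $b$ and $c$ lie on different open arcs determined by $a$.

We first turn (\ref{eq:ti}) into an equation for the derivatives of the cross-ratio. Then we show that this equation forces smoothness, and finally that it forces constant curvature.

\subsection{The current of a monotone structure}

Orient $X=S^1$. Let $[u,v]$ and $]u,v[$ be the closed and the open arc from $u$ to $v$. Use the semi-metric (\ref{eq:gauge}) and put $K(x,y)=\ln|xy|$. For cyclically ordered $x_1,\dots,x_4$ put
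$$\mu([x_1,x_2]\times[x_3,x_4])=K(x_1,x_3)+K(x_2,x_4)-K(x_2,x_3)-K(x_1,x_4).$$
This is additive, and positive by (M). It is monotone and continuous in each variable, hence jointly continuous. Therefore $K$ is continuous off the diagonal $\Delta$, and $\mu$ extends to a symmetric Radon measure on $X^2\setminus\Delta$. This measure has full support and vanishes on each $\{x\}\times X_x$. Since $K(y,w)\to-\infty$ as $w\to y$, we have
\begin{equation}\label{eq:infinite}
\mu\big([u,y[\,\times\,]y,v]\big)=\infty\qquad\text{for cyclically ordered }u,y,v.
\end{equation}

Let $\harm$ be the set of cyclically ordered 4-tuples $(x_1,\dots,x_4)$ at which
\begin{align*}
H&=K(x_1,x_2)+K(x_3,x_4)-K(x_2,x_3)-K(x_4,x_1)\\
&=\mu([x_1,x_2]\times[x_3,x_4])-\mu([x_2,x_3]\times[x_4,x_1])
\end{align*}
vanishes. This condition says that $x_4=\rho_{x_1x_3}x_2$, and it is invariant under cyclic shifts. Indices are taken modulo 4. The function $H$ strictly increases in $x_2,x_4$ and strictly decreases in $x_1,x_3$. So $\rho_{xy}u$ is continuous, strictly increasing in $x$ and $y$, and strictly decreasing in $u$. We put $\rho_{xy}x=x$.

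\begin{lem}\label{lem:basic}
Let $x,x',o,y',y,o'$ be cyclically ordered, with both $(x,y)$ and $(x',y')$ harmonic to $a=(o,o')$. Put $I=[x,x']$ and $J=[y',y]$. Then
\begin{align*}
|\mu(I\times[o,y])-\mu(J\times[x,o])|&\le\mu(I\times J),\\
|\mu(I\times[y,o'])-\mu(J\times[o',x])|&\le\mu(I\times J).
\end{align*}
\end{lem}

\begin{proof}
Let $b=(b_1,b_2)\in h_{(x,y)}$ tend to $x$, and let $c=(c_1,c_2)\in h_{(x',y')}$ tend to $y'$. Let $(v,w)$ be their common perpendicular, with $v$ in the small arc of $b$ and $w$ in the small arc of $c$. Then
\begin{align*}
t(b,a)&=K(x,o)-K(y,o)-K(x,b_1)+K(y,b_1),\\
t(a,c)&=K(x',c_1)-K(y',c_1)-K(x',o)+K(y',o),\\
t(b,c)&=K(v,c_1)-K(w,c_1)-K(v,b_1)+K(w,b_1).
\end{align*}
Put $\delta_i=K(v,b_i)-K(x,b_i)-K(v,y)+K(x,y)$. By (M), $\delta_1\delta_2\le0$. By harmonicity,
$$\delta_1-\delta_2=K(w,b_1)-K(w,b_2)-K(y,b_1)+K(y,b_2)\to0.$$
Hence $\delta_1\to0$, so $K(v,b_1)-K(x,b_1)\to0$. Likewise $K(w,c_1)-K(y',c_1)\to0$. In the limit, (\ref{eq:ti}) becomes
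$$K(x,o)-K(y,o)-K(x',o)+K(y',o)+K(x,y)+K(x',y')\le2K(x,y').$$
By the definition of $\mu$, this says $\mu(I\times[o,y])-\mu(J\times[x,o])\le\mu(I\times J)$. Exchanging the roles of $(x,y)$ and $(x',y')$ bounds the opposite difference. The second inequality follows from the first, because $\mu(I\times[o,o'])=\mu(J\times[o',o])$ by harmonicity.
\end{proof}

\subsection{First derivatives}

Choose a positive continuous $\mu$-integrable function $f$ on $X^2\setminus\Delta$, and let $\nu$ be the projection of $f\mu$ to the first factor. This is a finite nonatomic measure of full support, and ``a.e.'' refers to it. Disintegrate $\mu=\nu(dx)\,\mu_x(dy)$. By the Lebesgue differentiation theorem, a.e.\ point $x$ is {\em regular} in the following sense: $\mu_x$ is a nonzero Radon measure on $X_x$, and $\mu(I\times\cdot)/\nu(I)\to\mu_x$ vaguely as the arc $I\ni x$ shrinks to $x$. For a tuple in $\harm$ put
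$$P_i=\mu_{x_i}[x_{i+1},x_{i+2}],\qquad Q_i=\mu_{x_i}[x_{i+2},x_{i+3}].$$

\begin{lem}\label{lem:c1}
The measures $\mu_x$, considered up to positive factors, extend from the regular points to a continuous family, indexed by all $x\in X$, of nonatomic measures of full support on $X_x$. Everywhere on $\harm$,
\begin{equation}\label{eq:main}
P_1P_3=Q_1Q_3.
\end{equation}
\end{lem}

\begin{proof}
(1) {\em The equation at generic points.} Call regular points $x,y$ {\em compatible} if $\mu_x\{y\}=\mu_y\{x\}=0$. For every regular $y$, a.e.\ $x$ is compatible with $y$. Suppose $x_1,x_3$ are compatible and $x_2,x_4$ are not atoms of $\mu_{x_1}$ or $\mu_{x_3}$. Apply Lemma~\ref{lem:basic} to $(x,o,y,o')=(x_1,x_2,x_3,x_4)$ and let $x'\to x$. Since $\mu(I\times J)=o(\nu(I))$, both
$$\nu(I)P_1-\nu(J)Q_3\qquad\text{and}\qquad\nu(I)Q_1-\nu(J)P_3$$
are $o(\nu(I)+\nu(J))$. So the determinant vanishes, which is (\ref{eq:main}). For given compatible $x_1,x_3$, this covers all but countably many $x_2$.

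(2) {\em Full support.} Suppose $y$ is regular and $\mu_y$ does not have full support. Up to reversing the orientation, there is an arc $[u,v]\subset X_y$ with $u\in\operatorname{supp}\mu_y$ and $\mu_y(]u,v])=0$. Take $x\in{]u,v[}$ compatible with $y$ and so close to $u$ that $\rho_{xy}u\in{]x,v[}$. Put $x_1=y$, $x_3=x$, and take a generic $x_2$ slightly before $u$. Then $P_1>0=Q_1$, so $P_3=0$ and $\mu_x[v,y]=0$. This holds for a.e.\ $x$ in an arc, which contradicts the full support of $\mu$.

(3) {\em No atoms.} Let $x,y$ be compatible, and suppose that $u$ is an atom of $\mu_y$ but $\rho_{xy}u$ is not. We claim that $\rho_{xy}u$ is an atom of $\mu_x$. We may assume $u\in{]y,x[}$. Put $x_1=y$, $x_3=x$, and let $x_2$ increase through $u$. Then $P_1$ jumps down, $Q_1$ has no jump, and $Q_3$ does not decrease. All these numbers are positive, so $P_3$ jumps up by (\ref{eq:main}). This proves the claim.

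Now suppose $y$ is regular and $u$ is an atom of $\mu_y$. For $x\in{]y,u[}$ and $z\in{]u,y[}$ put
\begin{equation}\label{eq:config}
v=\rho_{xy}u,\qquad g=\rho_{xz}v.
\end{equation}
The points $v,x,g,u,z,y$ are cyclically ordered, and $(v,x,u,y)$, $(v,x,g,z)$ lie in $\harm$. The point $v$ depends injectively on $x$, and for fixed $x$ the point $g$ depends injectively on $z$. By the claim, $v$ is an atom of $\mu_x$ for a.e.\ $x$. For each such $x$, again by the claim, $g$ is an atom of $\mu_z$ for a.e.\ $z$. By Fubini's theorem, there is a regular $z$ such that $g$ is an atom of $\mu_z$ for a.e.\ $x$.

But for fixed $z$ the map $x\mapsto g$ is injective. Indeed, if $x$ precedes $x'$ and both give the same $g$, the alternating sum of the four equations $H=0$ reads
$$\mu([x,x']\times[g,u])+\mu([v,v']\times[z,y])=0,$$
which is impossible. So $\mu_z$ has uncountably many atoms, a contradiction. Consequently (\ref{eq:main}) holds whenever $x_1$ and $x_3$ are regular.

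(4) {\em Continuity.} Let regular points $y_n$ tend to an arbitrary point $y$. Let $\psi_n$ be the distribution function of a multiple of $\mu_{y_n}$, normalized to equal $0$ and $1$ at two fixed points of $X_y$. For regular $z\neq y$ and for $o\ne z,y$, equation (\ref{eq:main}) gives
\begin{equation}\label{eq:reflect}
\psi_n(\rho_{zy_n}o)-\psi_n(z)=\la_z(y_n,o)\,\big(\psi_n(z)-\psi_n(o)\big).
\end{equation}
Here $\la_z$ is the ratio of the $\mu_z$-measures of two arcs. It is a positive continuous function of both arguments.

We use the following observation. A nonempty open interval $B\subset X_y$ which is invariant under $\rho_{zy}$ for all regular $z\in B$ equals $X_y$. Indeed, if $e\ne y$ were an end of $B$, then $\rho_{zy}e\in B$ for $z\in B$ close to $e$, and so $e\in B$.

By (\ref{eq:reflect}) and monotonicity, the observation applies to the interior of the set on which the sequence $\psi_n$ is pointwise bounded. So, by Helly's theorem, every subsequence has a further subsequence converging pointwise on $X_y$ to a monotone function $\psi$. By (\ref{eq:reflect}), a jump of $\psi$ at $o$ would produce a jump at $\rho_{zy}o$ for uncountably many $z$. Hence $\psi$ is continuous, the convergence is locally uniform, and (\ref{eq:reflect}) passes to the limit. The observation, applied to a maximal open interval of constancy, shows that $\psi$ is strictly increasing.

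Let $\psi,\psi'$ be two such limits. By (\ref{eq:reflect}), the points of the plane curve $(\psi,\psi')$ with parameters $o,z,\rho_{zy}o$ are collinear. This holds for regular $z$, and then for all $z$ by continuity. Thus every chord of the curve contains an intermediate point of the curve. So the curve is straight, and $\psi=\psi'$ by the normalization.

Hence the limit exists for every $y$ and is independent of the sequence $y_n$. This gives the continuous extension, and (\ref{eq:main}) extends by continuity.
\end{proof}

\subsection{Smoothness}

For a closed arc $J$, call $x\mapsto\mu([x_0,x]\times J)$ a {\em standard chart} on $X\setminus J$. In such a chart we normalize $\mu_x(J)=1$, so that $\mu=dx\,\mu_x(dy)$. Consider the statement
\begin{itemize}
\item[$(\mathrm R_n)$] in standard charts, $\mu_x[u,v]$ is a $C^n$ function of $(x,u,v)$, where $x\notin[u,v]$.
\end{itemize}
Lemma~\ref{lem:c1} gives $(\mathrm R_0)$. Put $E_i=P_i+Q_i$ and $p_i=P_i/E_i$. Under $(\mathrm R_n)$ the standard charts form a $C^{n+1}$ atlas, because the transition maps have derivatives $\mu_x(J')$. Moreover,
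$$dH=-E_1dx_1+E_2dx_2-E_3dx_3+E_4dx_4.$$
So $\harm$ is a $C^{n+1}$ manifold on which any three of the $x_i$ are coordinates. Equation (\ref{eq:main}) and its cyclic shift say that
\begin{equation}\label{eq:p}
p_1+p_3=1,\qquad p_2+p_4=1.
\end{equation}

Along a curve in $\harm$ with $x_i,x_{i+1}$ fixed, we have $E_{i+2}dx_{i+2}=E_{i+3}dx_{i+3}$. Define measures on $\harm$ by
$$\alpha_i=\mu(dx_i,dx_{i+1})\,E_{i+2}\,dx_{i+2},\qquad\sigma=\alpha_1+\alpha_2+\alpha_3+\alpha_4.$$
Along a curve with $x_1,x_3$ fixed, the functions $P_1,Q_1,P_3,Q_3$ are continuous and monotone. The logarithmic derivative of (\ref{eq:main}) is therefore an identity of measures on this curve:
$$\frac{\mu_{x_1}(dx_2)}{P_1}+\frac{\mu_{x_3}(dx_2)}{Q_3}=\frac{\mu_{x_3}(dx_4)}{P_3}+\frac{\mu_{x_1}(dx_4)}{Q_1}.$$
Integrating against $E_1dx_1\,E_3dx_3$ gives $(\alpha_1+\alpha_2)/p_1=(\alpha_3+\alpha_4)/p_3$. By cyclic symmetry,
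\begin{equation}\label{eq:alpha}
\alpha_i+\alpha_{i+1}=p_i\sigma\qquad\text{for all } i.
\end{equation}
In particular $\alpha_1+\alpha_2=(p_1/p_4)(\alpha_4+\alpha_1)$. Disintegrate this over $(x_1,x_3)$. For a.e.\ pair $(x_1,x_3)$, and then for every pair by continuity, we obtain
\begin{equation}\label{eq:transfer}
\frac{\mu_{x_3}(dx_2)}{Q_3}=\frac{\mu_{x_1}(dx_2)+\mu_{x_1}(dx_4)}{p_4E_1}-\frac{\mu_{x_1}(dx_2)}{P_1}.
\end{equation}

\begin{lem}\label{lem:smooth}
The standard charts form a $C^\infty$ atlas, and $\mu=m(x,y)\,dx\,dy$ with $m\in C^\infty(X^2\setminus\Delta)$.
\end{lem}

\begin{proof}
Assume $(\mathrm R_n)$. We show that $\mu$ has a $C^n$ density and that $(\mathrm R_{n+1})$ holds.

(1) By (\ref{eq:transfer}) and its mirror image, on $X\setminus\{x,y\}$ we have
\begin{equation}\label{eq:AB}
\mu_y=A\,\mu_x+B\,\rho_{xy}^*\mu_x,
\end{equation}
where $A$ and $B$ are $C^n$ functions of $x$, $y$ and the running point.

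Fix $y_0\ne u_0$ and $z\in{]u_0,y_0[}$. Take a $C^{n+1}$ function $\chi$ with integral $1$ and small support in $]y_0,u_0[$. Let $y$ be close to $y_0$, and let $f$ be a continuous test function supported close to $u_0$. Averaging (\ref{eq:AB}) over $x$ gives
$$\int f\,d\mu_y=\int\chi(x)f(u)A\,d\mu(x,u)+\int\chi(x)f(\rho_{xy}v)B\,d\mu(x,v).$$
We claim that both terms have the form
\begin{equation}\label{eq:kernel}
\int f(u)\int k(y,u,g)\,\mu_z(dg)\,du,
\end{equation}
with $k$ of class $C^n$ and compactly supported in $g\in X_z$.

In the first term, write $d\mu=du\,\mu_u(dx)$ and express $\mu_u$ through $\mu_z$ by (\ref{eq:AB}). This gives (\ref{eq:kernel}) at once.

In the second term, write $d\mu=dx\,\mu_x(dv)$ and express $\mu_x$ through $\mu_z$. We get two integrals against $dx\,\mu_z(dg)$. In them $f$ is evaluated at $u=\rho_{xy}g$ and at $u=\rho_{xy}\rho_{xz}g$, respectively. Both are $C^{n+1}$ functions of $(x,y,g)$. If $\partial u/\partial x\ne0$, we can replace the variable $x$ by $u$ and obtain (\ref{eq:kernel}).

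For the first function, $\partial u/\partial x\ne0$ follows from the formula for $dH$. For the second, we are in the configuration (\ref{eq:config}). With $g,z,y$ fixed, the two equations $dH=0$ are
\begin{gather*}
\mu_v[x,z]\,dv=\mu_x[g,v]\,dx,\\
\mu_v[x,y]\,dv-\mu_x[u,v]\,dx+\mu_u[y,x]\,du=0.
\end{gather*}
Since $\mu_v[x,y]>\mu_v[x,z]$ and $\mu_x[u,v]<\mu_x[g,v]$, we get $\partial u/\partial x<0$. This proves the claim. Thus $\mu_y=m(y,u)\,du$ with $m\in C^n$.

(2) The functions $p_i$ are $C^{n+1}$ on $\harm$. Indeed, use the coordinates $x_1,x_2,x_3$. By step (1), the formula $p_1=P_1/E_1$ shows that the partial derivatives of $p_1$ in $x_2$ and $x_3$ exist and are $C^n$. The formula $p_1=Q_3/E_3$, which follows from (\ref{eq:p}), shows the same for the derivative in $x_1$. The other $p_i$ are cyclic shifts of $p_1$.

(3) Fix $x_1$ and write $u=x_2$, $y=x_3$. Then $P_1$, $L=\ln E_1$ and $q=1/p_4$ are $C^{n+1}$ functions of $(y,u)$. Integrating (\ref{eq:transfer}) gives
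$$\ln\frac{\mu_y[x_1,u]}{\mu_y[x_1,u_0]}=\ln\frac{P_1(y,u)}{P_1(y,u_0)}-\int_{u_0}^uq\,L_u\,du.$$
The last integral has partial derivatives $qL_u$ in $u$, and
$$qL_y\big|_{u_0}^u+\int_{u_0}^u(q_yL_u-q_uL_y)\,du$$
in $y$. (Integrate by parts; for $C^1$ functions, approximate by smooth ones.) Both are $C^n$, so the left-hand side is $C^{n+1}$.

Choosing $x_1$ just after $y$, we conclude that all ratios $\mu_y[u,v]/\mu_y(J)$ are $C^{n+1}$. This is $(\mathrm R_{n+1})$.
\end{proof}

\subsection{Constant curvature}

On the open dense set $\{m>0\}$ define the symmetric function
$$\kappa=m^{-1}\partial_x\partial_y\ln m.$$
It does not depend on the charts.

\begin{lem}\label{lem:kappa}
The function $\kappa$ is locally constant.
\end{lem}

\begin{proof}
By symmetry it suffices to prove that $\partial_x\kappa(x,y)=0$ when $m(x,y)>0$. We work with tuples for which $x_1$ is close to $x$ and $x_2,x_3,x_4$ are close to $y$. Constants $C$ and $O(\cdot)$ are uniform for such tuples.

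Write $m_{ij}=m(x_i,x_j)$, $a_i=m_{i,i+1}/(E_iE_{i+1})$ and $S=a_1+a_2+a_3+a_4$. By (\ref{eq:alpha}),
$$a_i+a_{i+1}=p_iS.$$
Regard $P_i,Q_i,E_i$ as functions of four independent variables, and put
$$N=E_1^{-1}\partial_1\ln(P_1/Q_1).$$

{\em The function $N$ is smooth across $x_2=x_3=x_4$.} The function
$$G(x;u,v)=\partial_x\ln\Big(\frac1{v-u}\int_u^vm(x,w)\,dw\Big)$$
is smooth, also at $u=v$, and $NE_1=G(x_1;x_3,x_2)-G(x_1;x_3,x_4)$. Also, $E_1$ is $x_4-x_2$ times a smooth positive function. Hence $N$ extends smoothly, and
$$N(x,y,y,y)=-\tfrac12\kappa(x,y).$$
In particular, $N$ and $\partial_4N$ are bounded.

{\em A formula for $N$ on $\harm$.} The vector field $D=E_1^{-1}\partial_1+E_4^{-1}\partial_4$ is tangent to $\harm$. Applying it to $\ln(P_1/Q_1)=\ln(Q_3/P_3)$ gives
$$N-\frac{a_4}{p_3}=\frac{a_3}{p_3}-\frac{m_{13}}{Q_1Q_3}.$$
Since $(a_3+a_4)/p_3=S=(a_1+a_2)/p_1$, we obtain $N=T_1+T_2-T_3$ on $\harm$, where
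$$T_1=\frac{m_{12}}{P_1E_2},\qquad T_2=\frac{m_{23}}{Q_3E_2},\qquad T_3=\frac{m_{13}}{Q_1Q_3}.$$
Here $T_1+T_2=S$, so $0\le T_j\le S+C$ for each $j$.

{\em An estimate for $\partial_1N$.} We have $Dm_{23}=0$ and
\begin{gather*}
D\ln E_2=a_1,\qquad D\ln Q_3=-p_3T_3,\\
D\ln(m_{12}/P_1)=O(1),\qquad D\ln(m_{13}/Q_1)=O(1)-a_4/p_3.
\end{gather*}
The two $O(1)$ terms are differences of values of $G$ divided by $E_1$, so they are bounded. As $a_1\le S$ and $a_4/p_3\le S$, it follows that $|DN|\le C(1+S)^2$. Also $1/E_4=a_4E_1/m_{14}\le CS$. Therefore
\begin{equation}\label{eq:estimate}
|\partial_1N|\le CE_1(1+S)^2.
\end{equation}

Suppose now that $\partial_x\kappa(x,y)\ne0$. Fix $x_1=x$ and $x_3=y$, and let $x_2,x_4\to y$ in $\harm$. Use the parameter $s$ with $ds=E_2\,dx_2=-E_4\,dx_4$. Then $E_1\to0$, while $\partial_1N$ has a nonzero limit. By (\ref{eq:estimate}), eventually $S\ge cE_1^{-1/2}$ with $c>0$. Hence
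$$-\frac{dE_1}{ds}=(a_4+a_1)E_1=p_4SE_1\ge c\,p_4E_1^{1/2},$$
and so $\int^\infty p_4\,ds<\infty$.

On the other hand, fix $u\in{]x,y[}$ and $v\in{]y,x[}$. Once $x_2,x_4$ are close to $y$, (\ref{eq:p}) gives
$$\frac d{ds}\,\mu([u,x_2]\times[x_4,v])\le\frac{Q_2}{E_2}+\frac{P_4}{E_4}=2p_4.$$
So this mass stays bounded, which contradicts (\ref{eq:infinite}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}, (a)$\Rightarrow$(c)]
On a rectangle $[x,x']\times[y,y']$ contained in $\{m>0\}$, Lemma~\ref{lem:kappa} gives
\begin{equation}\label{eq:box}
m(x,y)\,m(x',y')=m(x,y')\,m(x',y)\,e^{\kappa\,\mu([x,x']\times[y,y'])}.
\end{equation}

Suppose $m$ has a zero. Growing a square around a nearby point where $m>0$, we find an open square $I\times J\subset\{m>0\}$ whose closure avoids $\Delta$ and contains a zero $(x,y)$. By (\ref{eq:box}) and continuity, $m(x,y')\,m(x',y)=0$ for all $(x',y')\in I\times J$. So $\mu_x(J)=0$ or $\mu_y(I)=0$, contrary to Lemma~\ref{lem:c1}. Thus $m>0$, and $\kappa$ is constant on the connected set $X^2\setminus\Delta$.

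Fix $\om\in X$ and a chart near $\om$. Use the distribution function of $\mu_\om$ as a coordinate on $X_\om$, so that $m(x,\om)=1$. Applying (\ref{eq:box}) to rectangles with a side at $\om$, we see that $m(x,y)|xy|_\om^{-\kappa}$ is independent of $x$ and of $y$ for $x<y$. So
$$m(x,y)=c\,|xy|_\om^{\kappa}.$$
If $\kappa\ge0$, then $m$ is locally bounded near the diagonal by (M), contrary to (\ref{eq:infinite}). Hence $\kappa<0$, and $r=m^{-1/2}$ tends to $0$ as either argument tends to the other.

From $\partial_x\partial_y\ln r=-\kappa/(2r^2)$ we get $\partial_y(r_{xx}/r)=0$. So $r_{xx}/r$, which does not depend on the chart used for $y$, is constant in $y\in X_x$. It vanishes at $y=\om$, and hence everywhere. Thus on $\{x<y\}$ the function $r$ is affine in $x$, and likewise in $y$. As it vanishes on the diagonal, $r=c'(y-x)$.

We conclude that $|xy|_\om=c''|x-y|^\alpha$ with $\alpha=-2/\kappa>0$. Since $|xy|_\om\to\infty$ as $y\to\om$, the coordinate maps $X_\om$ onto $\R$. This is (c).
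\end{proof}

\begin{rem}\label{rem:fine}
The Variational Principle and the Lambert quadrilateral inequality of \cite[sect.~7.2]{Bu17} lie between (I) and the time inequality. So they too are equivalent to (c).

There is no conflict with \cite[Proposition~7.14]{Bu17}, which gives a neighborhood of the canonical structure $M_0$, in a fine topology, on which (I) holds. That neighborhood consists of $M_0$ alone. Indeed, its tolerance $\ep(q)$ for a 7-tuple $q$ tends to $0$ when the second entry of $q$ tends to the first, while the constrained cross-ratio $\operatorname{cr}_2(q_{247})$ does not involve the second entry. Hence the function $H$ coincides with that of $M_0$, and $H$ determines $\mu$.
\end{rem}

\end{document}
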